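# Emptiness of tree automata with local and global constraints is Ackermann-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barguñó, Creus, Godoy, Jacquemard and Vacher proved that emptiness is decidable for tree automata with tests between brothers and global constraints modulo a flat theory (TABG), and asked for its precise complexity. We prove that the problem is Ackermann-complete. The upper bound covers the whole class, including counting constraints. The lower bound needs only one key constraint and equality tests between brothers. Without such tests and without equations, the problem is primitive recursive. For positive constraints without keys, nonemptiness is NEXPTIME-complete. This also settles the complexity of the TAGED of Filiot, Talbot and Tison.

## 1. Introduction

### 1.1 The model

An equation is *flat* if its two sides have the same variables and the same height, and this height is 0 or 1. A **TABG** [1] is a tuple $\mathcal A=(Q,\Sigma,Q_f,\Delta,E,C)$. Here $Q$ is a finite set of states, $Q_f\subseteq Q$ is the set of final states, $\Sigma$ is a finite ranked alphabet, and $E$ is a finite set of flat equations.

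The rules in $\Delta$ have the form $f(q_1,\dots,q_m)\xrightarrow{\theta}q$, where $\theta$ is a set of *local tests* $h\approx h'$ and $h\not\approx h'$ between arguments, as in [3]. A *run* $r$ on a term $t$ assigns rules to positions in the usual bottom-up way, with the tests interpreted modulo $E$. We write $r(p)$ for the state at position $p$.

The *global constraint* $C$ is a Boolean combination of the following atoms.

* $q\approx q'$ (respectively $q\not\approx q'$): any two distinct positions with states $q$ and $q'$ carry subterms that are equal (respectively different) modulo $E$. An atom $q\not\approx q$ is a *key*.
* $\sum_q\alpha_q|q|\ge\beta$ and $\sum_q\alpha_q\|q\|\ge\beta$, with $\alpha_q,\beta\in\mathbb N$. Here $|q|$ counts the positions with state $q$, and $\|q\|$ counts the different subterms at those positions, modulo $E$.

A run is *accepting* if its root state is final and it satisfies $C$. This is the class $\mathrm{TABG}[\approx,\not\approx,\mathbb N]$, the largest ranked class shown decidable in [1]. In the size $|\mathcal A|$, arities are written in unary and coefficients in binary.

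Let $F_0(x)=x+1$, let $F_{k+1}(x)=F_k^{x+1}(x)$ (iteration), and let $F_\omega(x)=F_{x+1}(x)$. The class ACK consists of the problems decidable in time $F_\omega(p(\cdot))$ for some primitive recursive $p$. An ACK-hard problem is not primitive recursive [11].

### 1.2 Previous results

Emptiness of TABG is decidable [1], extending [2]. The proof applies Higman's lemma to multisets of vectors and states no complexity bound. The generic bounds for that ordering are hyper-Ackermannian, at level $F_{\omega^\omega}$ [10]. The best lower bound recorded in [1] is EXPTIME-hardness, and the conclusion of [1] asks for the precise complexity.

To my knowledge, better bounds were known only for subclasses without local tests or equations, in which $C$ is a conjunction of equalities and disequalities:

* with equalities only, nonemptiness is EXPTIME-complete [8];
* with disequalities between distinct states only, it is in NEXPTIME [8];
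* with both (the class **TAGED**), it is in 2-NEXPTIME [13];
* with only a reflexive disequality relation, it is in 3-EXPTIME [6];
* a single disequality already makes the problem NP-hard [9].

### 1.3 New results

Let $n=|Q|$, and let $a\ge2$ bound the arities. Put
$$K=1+\sum_{\text{atoms of }C}\max(2,\beta),\qquad \Gamma=(nK+1)^K,\qquad s=a+\Gamma,$$
where $\beta=0$ for equality and disequality atoms. The number $s$ is at most doubly exponential in $|\mathcal A|$.

**Theorem 1.** *Emptiness of TABG is ACK-complete. More precisely:*

*(a) A nonempty TABG accepts a term with at most $F_{2n+15}(s)$ positions. In particular, emptiness is primitive recursive for each fixed number of states.*

*(b) Emptiness is ACK-hard even if $E=\emptyset$, the only local test is $1\approx2$, and $C$ is a single key.*

Call a TABG **plain** if $E=\emptyset$ and it has no local equality tests. Local disequality tests and arbitrary global constraints are allowed. Plain automata include the class TAG of [1], which is the main class of [2].

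**Theorem 2.** *A nonempty plain TABG accepts a term with at most $F_{11}(s)$ positions. Hence emptiness of plain TABG is primitive recursive.*

Call a TABG **key-free** if $C$ is built with $\wedge$ and $\vee$ from equality atoms and from disequality atoms between distinct states. All local tests and flat theories are allowed.

**Theorem 3.** *Nonemptiness is NEXPTIME-complete for key-free TABG, and also for TAGED.*

The proof in [1] pumps all subterms at a given height simultaneously, which is why it needs multisets of vectors. We pump one equivalence class of subterms at a time, which needs only vectors. The difficulty is that a modified subterm may then become equal to another subterm and violate a disequality. We identify two situations in which this cannot happen (Lemma 7). A greedy decomposition into layers shows that every large term contains one of them.

## 2. Two tools

### 2.1 Flat theories

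A *class* is an $E$-equivalence class $[t]$ of ground terms. Function symbols act on classes. Flat equations preserve height, so each class has a height. A class is *proper* if its height is positive. The following is a variant of [1, Lemma 2.1].

**Lemma 4.** *Suppose $f(v_1,\dots,v_m)=g(w_1,\dots,w_l)$ is a proper class. Then the same proper classes occur among the $v_i$ as among the $w_j$. Moreover, for every map $\rho$ on classes that fixes the classes of height 0,*
$$f(\rho v_1,\dots,\rho v_m)=g(\rho w_1,\dots,\rho w_l).$$

*Proof.* It suffices to consider one equational step between representatives. A step below the root changes neither the head symbol nor the argument classes.

A step at the root replaces $\sigma(u)$ by $\sigma(u')$, where $u\approx u'$ is an equation whose arguments are variables or constants. On both sides, the proper argument classes are the proper classes among the $[\sigma(x)]$, for $x$ a variable of the equation. After applying $\rho$, the two sides are the values of $u$ and $u'$ under $x\mapsto\rho[\sigma(x)]$, so they are equal. ∎

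Thus a proper class $v$ has a well-defined set $\mathrm{ch}(v)$ of at most $a$ proper argument classes, its *children*. For a map $\rho$ from $\mathrm{ch}(v)$ to proper classes, replacing each child $w$ by $\rho(w)$ gives a well-defined class $v[\rho]$. We have $\mathrm{ch}(v[\rho])=\rho(\mathrm{ch}(v))$ and $v[\rho][\rho']=v[\rho'\circ\rho]$.

### 2.2 Bad sequences

The value $F_k(x)$ is monotone in $k$ and $x$, and $F_k^j(x)\le F_{k+1}(x)$ for $j\le x+1$.

Order $\mathbb N^d$ componentwise. The *norm* of a vector is the sum of its entries. A sequence $(m_i)$ is *bad* if there are no $i<j$ with $m_i\le m_j$. Bounds of the following kind are standard [7]. We prove the explicit form that we use.

**Lemma 5.** *Let $k,x\ge1$, and let $m_0,\dots,m_{L-1}$ be a bad sequence in $\mathbb N^d$ in which $m_i$ has norm at most $F_k^i(x)$. Then $F_k^{L+1}(x)\le F_{k+d+1}(x)$.*

*Proof.* Put $x_i=F_k^i(x)$. A *slab* is a subset of $\mathbb N^d$ obtained by fixing some coordinates. Its dimension is the number of free coordinates.

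We maintain a list of slabs covering the rest of the sequence, starting with $\mathbb N^d$. At step $i$, choose a listed slab containing $m_i$. Replace it by all slabs obtained from it by fixing one more coordinate $h$ to a value below $m_i(h)$. By badness, the later vectors remain covered. At most $x_i$ slabs are added, and $x_{i+1}\ge2x_i$, so the list has at most $x_i$ members before step $i$.

We claim that if steps $i,\dots,j-1$ all choose slabs of dimension less than $e$, then $x_{j+1}\le F_{k+e}(x_i)$. For $e=0$ we have $j=i$, and the claim holds.

For the induction step, suppose these steps choose dimensions at most $e$. They create no slab of dimension $e$, so at most $x_i$ of them choose dimension $e$. Those steps cut the interval into at most $x_i+1$ blocks. Applying the claim for $e$ to each block gives
$$x_{j+1}\le F_{k+e}^{x_i+1}(x_i)=F_{k+e+1}(x_i).$$
Finally take $i=0$, $j=L$ and $e=d+1$. ∎

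## 3. The upper bounds

We prove Theorems 1(a) and 2 together. Fix an accepting run $r$ on a term $t$ with the minimum number of positions. We may assume that $t$ is not a constant. The *class of a position* $p$ is $[t|_p]$. Distinct positions of the same class are parallel, because their subterms have the same height.

### 3.1 Preserving the global constraint

**Lemma 6.** *There are at most $K$ positions of $t$, called* witnesses, *and at most $K$ classes, called* pinned, *with the following properties. The class $[t]$ and the classes of all witnesses are pinned.*

*Let $r'$ assign states to the positions of a term $t'$. Let $\varphi:\mathrm{Pos}(t')\to\mathrm{Pos}(t)$ be injective and state-preserving, with all witnesses in its image. Write $\mathrm{new}(p)=[t'|_p]$ and $\mathrm{old}(p)=[t|_{\varphi(p)}]$. Suppose that for all $p,p'$:*

* **(R)** *if $\mathrm{new}(p)=\mathrm{new}(p')$, then $\mathrm{old}(p)=\mathrm{old}(p')$;*
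* **(P)** *if $\mathrm{old}(p)=\mathrm{old}(p')$ and this class is pinned, then $\mathrm{new}(p)=\mathrm{new}(p')$.*

*Then $r'$ satisfies $C$.*

*Proof.* We ensure that each atom keeps the truth value it has in $r$. Whenever we choose a witness, we pin its class.

* *$q\not\approx q'$ is true.* It stays true by (R).
* *$q\approx q'$ is true.* If it is vacuously true, it stays so. Otherwise all positions with state $q$ or $q'$ have one class. Pin that class and use (P).
* *$q\approx q'$ or $q\not\approx q'$ is false.* Take a violating pair as witnesses, and use (R) or (P), respectively.
* *A counting atom is true.* At most $\beta$ positions already make the sum reach $\beta$. Take them as witnesses. By (R), different classes among them stay different.
* *$\sum\alpha_q|q|\ge\beta$ is false.* It stays false because $\varphi$ is injective.
* *$\sum\alpha_q\|q\|\ge\beta$ is false.* Fewer than $\beta$ classes occur with a state $q$ such that $\alpha_q>0$. Pin them. By (P), the sum does not increase.

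Each atom contributes at most $\max(2,\beta)$ witnesses and at most that many pinned classes. Finally, pin $[t]$. ∎

### 3.2 The graph, bundles and profiles

Let $V$ be the set of proper classes of subterms of $t$. We make $V$ an acyclic graph with root $[t]$. There are two conventions.

* In the **general case**, where $\mathcal A$ is not plain, there is one edge $v\to w$ for each $w\in\mathrm{ch}(v)$. At a position of class $v$, all child positions of class $w$ *lie over* this edge.
* In the **plain case**, classes are terms. There is one edge $f(t_1,\dots,t_m)\to t_h$ for each index $h$ with $t_h$ not a constant, so parallel edges may occur. Only the $h$-th child position lies over this edge.

In both cases a vertex has at most $a$ outgoing edges, and every position of class $v$ has a child over every edge leaving $v$.

Let $e$ be an edge leaving $v$, and let $w$ be a proper class. We write $v[e\leftarrow w]$ for the class obtained by putting $w$ in place of the arguments over $e$. We say that $w$ is **blocked** for $e$ if $w\in\mathrm{ch}(v)$ or $v[e\leftarrow w]\in V$.

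A set $U\subseteq V$ is **upper** if it contains all predecessors of its elements.

A path $v_0\xrightarrow{e_1}v_1\to\cdots\xrightarrow{e_j}v_j$ has **bundles** $X_0,\dots,X_j$. Here $X_0$ is the set of all positions of class $v_0$, and $X_l$ is the set of children over $e_l$ of positions in $X_{l-1}$. Each $X_l$ is a nonempty set of positions of class $v_l$. We use three simple facts.

* **(F1)** If all predecessors of $v$ lie in an upper set $U$, then at most $a^{|U|}$ positions have class $v$. Indeed, these positions are parallel and have depth at most $|U|$.
* **(F2)** If each of $v_1,\dots,v_j$ has exactly one incoming edge, then $X_l$ consists of all positions of class $v_l$.
* **(F3)** In the plain case, all bundles of a path have the same size.

Let $\mathrm{wit}(p)$ be the number of witnesses strictly below $p$. Let $X$ be a set of parallel positions. At most $K$ positions of $X$ have $\mathrm{wit}(p)>0$, so the multiset of their pairs $(r(p),\mathrm{wit}(p))$ takes one of at most $\Gamma$ values. Number these values once and for all, and let $\gamma\in\{1,\dots,\Gamma\}$ be the number for $X$. Let $m\in\mathbb N^Q$ count the remaining positions of $X$ by state. The **profile** of $X$ is
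$$\mathrm{prof}(X)=(m,\gamma,\Gamma-\gamma)\in\mathbb N^{n+2}.$$
Its norm is at most $|X|+\Gamma$. If $\mathrm{prof}(X)\le\mathrm{prof}(Y)$, then there is an injection $X\to Y$ preserving states and $\mathrm{wit}$.

Put $M(x)=(a^x+\Gamma+1)^{n+2}$. This bounds both the norm and the number of profiles of sets of at most $a^x$ positions. Since $s\ge n+3\ge4$,
$$M(x)+3x\le 2^{x^3}+3x\le F_3(x)\qquad\text{for }x\ge s.\tag{1}$$

### 3.3 Two pumpings

**Lemma 7.** *Let $v_0\xrightarrow{e_1}\cdots\xrightarrow{e_j}v_j$ be a path with bundles $X_0,\dots,X_j$. Suppose that $0\le i<j$ and $\mathrm{prof}(X_i)\le\mathrm{prof}(X_j)$. Then neither of the following holds:*

* **(I)** *$i=0$, and each of $v_1,\dots,v_j$ has exactly one incoming edge;*
* **(II)** *$i\ge1$, none of $v_1,\dots,v_i$ is pinned, and $v_j$ is not blocked for $e_i$.*

*Proof.* Suppose that (I) or (II) holds. Choose an injection $\iota:X_i\to X_j$ preserving states and $\mathrm{wit}$. Simultaneously replace the subterm and subrun at each $x\in X_i$ by those at $\iota(x)$, obtaining $t'$ and $r'$.

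The inserted subterms occupy disjoint parts of $t$ strictly below $X_i$, so $t'$ is smaller than $t$. The root state is the same, and the rules still fit together. We show that $r'$ satisfies all constraints, contradicting minimality.

Define $\varphi:\mathrm{Pos}(t')\to\mathrm{Pos}(t)$ as follows:

* $\varphi(p)=p$ if $p$ is not at or below a position of $X_i$;
* $\varphi(xy)=\iota(x)y$ for $x\in X_i$ and nonempty $y$;
* for $x\in X_i$, put $\varphi(x)=x$ in case (I) and $\varphi(x)=\iota(x)$ in case (II).

This map is injective and state-preserving. The witnesses strictly below $\iota(X_i)$ are among those strictly below $X_i$, and they are equally many. In case (II), the set $X_i$ contains no witness, since $v_i$ is not pinned. So all witnesses are in the image of $\varphi$.

Define $\mathrm{old}$ and $\mathrm{new}$ as in Lemma 6, and put
$$(Z,z)=\begin{cases}(X_0,\ v_j)&\text{in case (I)},\\ (X_{i-1},\ v_{i-1}[e_i\leftarrow v_j])&\text{in case (II)}.\end{cases}$$
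Call a position of $t'$ *changed* if it is in $Z$ or above a position of $Z$. The map $\varphi$ fixes the changed positions. Every unchanged position $p$ has $\mathrm{new}(p)=\mathrm{old}(p)$.

*Step 1: the positions with new class $z$ are exactly those in $Z$.* The positions in $Z$ have new class $z$, and the other changed positions carry higher subterms. If an unchanged $p$ had new class $z$, then $\varphi(p)$ would have class $z$ in $t$.

In case (II) this is impossible because $z\notin V$. In case (I), fact (F2) would give $\varphi(p)\in X_j$. But every position in the image of $\varphi$ that is strictly below $X_0$ is strictly below $X_j$.

*Step 2: (R) holds.* We use induction on the height of $\mathrm{new}(p)=\mathrm{new}(p')$. At height 0 both positions are unchanged. If the class is $z$, both positions lie in $Z$ and have the same old class.

Otherwise $p,p'\notin Z$. At a position outside $Z$, the map $\varphi$ preserves the function symbol and commutes with taking children. By induction there is a map $\rho$, fixing the classes of height 0, such that $\mathrm{old}=\rho\circ\mathrm{new}$ on all positions whose new class is lower. Lemma 4 now gives $\mathrm{old}(p)=\mathrm{old}(p')$.

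*Step 3: changed positions with the same old class have the same new class.* Let $\mathrm{Anc}$ be the set of vertices from which $v_0$ is reachable, including $v_0$. The changed positions are all positions with old class in $\mathrm{Anc}$, together with $X_1,\dots,X_{i-1}$ in case (II).

The claim holds for $Z$. In case (II), suppose that $1\le l\le i-1$ and all positions of $X_l$ have new class $w$. Then all positions of $X_{l-1}$ have new class $v_{l-1}[e_l\leftarrow w]$, since their other children are unchanged. So in both cases the claim holds for the changed bundles, including $X_0$.

For $v\in\mathrm{Anc}\setminus\{v_0\}$, use induction on height. A child of a position of class $v$ is changed exactly when its class is in $\mathrm{Anc}$. Hence every position of class $v$ has new class $v[\rho]$, where $\rho$ sends the children in $\mathrm{Anc}$ to their new classes and fixes the others.

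*Step 4: (P) holds.* A class can be the old class of both a changed and an unchanged position only in case (II), and only if it is one of $v_1,\dots,v_{i-1}$. These are not pinned. So Step 3 gives (P), and $r'$ satisfies $C$ by Lemma 6.

*Step 5: the local tests hold.* We need only consider positions $p$ strictly above $X_i$, because every other subrun of $r'$ is a subrun of $r$. At such a position both runs use the same rule.

Suppose first that we are in case (II) and $p\in Z$. The arguments over $e_i$ change from $v_i$ to $v_j\notin\mathrm{ch}(v_{i-1})$, and the other arguments stay the same. This preserves disequalities. In the general case it also preserves equalities, because all arguments of class $v_i$ lie over $e_i$.

Otherwise $\varphi$ fixes the children of $p$, and (R) preserves disequalities. In the general case, two brothers with the same old class are both changed or both unchanged, so Step 3 preserves equalities.

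In the plain case there are no equality tests to check. Thus $r'$ is an accepting run on a smaller term, a contradiction. ∎

### 3.4 Layers are small

A **layer** over an upper set $U$ is a set $L\subseteq V\setminus U$ such that $U\cup L$ is upper and every vertex of $L$ has at most one edge into $L$. Put $k=n+9$ in the general case and $k=5$ in the plain case.

**Lemma 8.** *If $L$ is a layer over $U$, $|U|\le x$ and $x\ge s$, then $|U\cup L|\le F_k(x)$.*

*Proof.* Call a vertex of $L$ an *entry* if it is the root or has an edge from $U$. There are at most $ax$ entries. The graph induced on $L$ has out-degree at most one, and all its sources are entries. So at most $ax$ of its vertices have two or more incoming edges from $L$. Call these vertices and the entries *heads*.

Every other vertex of $L$ has exactly one incoming edge, which comes from $L$. Hence $L$ splits into at most $2ax$ paths, each consisting of a head followed by non-heads.

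Add these paths to $U$ in order of decreasing height of their heads, each path from top to bottom. The current set stays upper, since a predecessor in $L$ of a head lies on a path with a higher head.

Suppose the path $v_0\to\dots\to v_{l-1}$ is added to a set of size at most $y$, where $y\ge s$. Let $X_h$ be the set of all positions of class $v_h$. By (F2) and Lemma 7(I), applied to subpaths, the sequence $\mathrm{prof}(X_0),\dots,\mathrm{prof}(X_{l-1})$ is bad.

In the general case, (F1) and (1) bound the norm of $\mathrm{prof}(X_h)$ by $F_3(y+h)\le F_3^h(F_3(y))$. Lemma 5 in dimension $n+2$ gives
$$y+l\le F_3^{l+1}(F_3(y))\le F_{n+6}(F_3(y))\le F_{n+7}(y).$$

In the plain case, (F1) and (F3) give $|X_h|\le a^y$ for all $h$. The profiles are distinct, so $y+l\le y+M(y)\le F_3(y)$.

In both cases $y+l\le F_{k-2}(y)$. Therefore
$$|U\cup L|\le F_{k-2}^{2ax}(x)\le F_{k-1}(2x^2)\le F_{k-1}^2(x)\le F_k(x).\qquad\blacksquare$$

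### 3.5 There are few layers

A *top vertex outside $U$* is a vertex of $V\setminus U$ whose predecessors all lie in $U$. Every vertex outside $U$ is reachable from such a vertex. If $U$ is upper, a single top vertex forms a layer over $U$.

Put $U_0=\emptyset$. While $U_{i-1}\ne V$, choose an **inclusion-maximal** layer $L_i$ over $U_{i-1}$, and put $U_i=U_{i-1}\cup L_i$. The process ends with $U_N=V$ for some $N$. By Lemma 8,
$$|U_i|\le x_i:=F_k^i(s).$$

The next lemma is the key step. It bounds the number of obstacles to pumping (II) in terms of $U_i$ alone, however large the rest of the graph is.

**Lemma 9.** *Let $1\le i<N$, and let $w$ be a top vertex outside $U_i$. There is an edge $e$ from $L_i$ to $w$ for which at most $a+|U_i|$ classes are blocked.*

*Proof.* The set $U_i\cup\{w\}$ is upper. By maximality of $L_i$, some vertex $v\in L_i\cup\{w\}$ has two edges into $L_i\cup\{w\}$. We have $v\ne w$, since $w$ has no edge into the upper set $U_i$. As $L_i$ is a layer, one of the two edges goes to $w$. Call it $e$, and let $z$ be the target of the other. All predecessors of $z$ lie in $U_i$.

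Every class $v[e\leftarrow w']$ has $z$ as a child. So if it lies in $V$, it lies in $U_i$. Moreover, when $w'\notin\mathrm{ch}(v)$, the class $v[e\leftarrow w']$ determines $w'$, as its only child outside $\mathrm{ch}(v)$. Hence at most $|U_i|$ classes outside $\mathrm{ch}(v)$ are blocked. ∎

We now build a path backwards. Choose a top vertex $w_{N-1}$ outside $U_{N-1}$. Given $w_i$ with $i\ge1$, let $\varepsilon_i$ be the edge into $w_i$ from Lemma 9. Its source lies in $L_i$, so it is reachable from a top vertex $w_{i-1}$ outside $U_{i-1}$. This yields a path $\pi$ that starts at the root $w_0$, visits $w_1,\dots,w_{N-1}$ in order, and enters each $w_i$ by $\varepsilon_i$.

For $1\le i<N$ define:

* $u_i$, the last pinned vertex of $\pi$ strictly before $w_i$ (the root is pinned, so it exists);
* $Y_i$, the last bundle of the subpath from $u_i$ to $w_i$;
* $b_i\le K$, the number of pinned vertices of $\pi$ at or after $w_i$.

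Write $i\prec j$ if $i<j$, $b_i=b_j$ and $\mathrm{prof}(Y_i)\le\mathrm{prof}(Y_j)$. Let $c_i$ be the number of $j$ with $i\prec j$. Since $\prec$ is transitive,
$$i\prec j\ \Longrightarrow\ c_i>c_j.\tag{2}$$

Suppose $i\prec j$. Then $u_i=u_j$, and no vertex strictly between $u_i$ and $w_j$ is pinned. Lemma 7(II), applied to the subpath from $u_i$ to $w_j$, shows that $w_j$ is blocked for $\varepsilon_i$. The $w_j$ are distinct, so Lemma 9 gives $c_i\le a+|U_i|\le2x_i$. Also $|Y_i|\le a^{x_i}$ by (F1).

In the general case put $d=n+4$ and
$$\mu_i=(\mathrm{prof}(Y_i),\,b_i,\,c_i)\in\mathbb N^d.$$

In the plain case, (F3) shows that $|Y_i|$ depends only on $u_i$. Fix a numbering, depending only on $u_i$, of the $M_{u_i}\le M(x_i)$ profiles of sets of that size. Let $g_i$ be the number of $\mathrm{prof}(Y_i)$, and put $d=4$ and
$$\mu_i=(g_i,\,M_{u_i}-g_i,\,b_i,\,c_i)\in\mathbb N^d.$$

In both cases $\mu_1,\dots,\mu_{N-1}$ is bad. Indeed, suppose $i<j$ and $\mu_i\le\mu_j$. Since $b_j\le b_i$, we get $b_i=b_j$, and hence $u_i=u_j$. It follows that $i\prec j$, and then $c_i\le c_j$ contradicts (2).

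By (1), the norm of $\mu_i$ is at most $M(x_i)+3x_i\le x_{i+1}=F_k^{i-1}(x_2)$. Lemma 5 gives
$$x_{N+2}\le F_{k+d+1}(x_2)\le F_{k+d+1}^3(s)\le F_{k+d+2}(s).$$
The height of $t$ is at most $|V|\le x_N$. So $t$ has at most $a^{x_N+1}\le x_{N+2}$ positions. Finally, $k+d+2$ equals $2n+15$ in the general case and $11$ in the plain case.

To decide emptiness, enumerate all terms and runs within this bound. Equality modulo $E$ can be tested in elementary time by searching among the terms of the same height. The total time is therefore elementary in $|\mathcal A|$ and the bound. This proves membership in ACK, Theorem 1(a), and Theorem 2. ∎

## 4. Ackermann-hardness

A *reset counter machine* has finitely many locations, counters $1,\dots,d$ over $\mathbb N$, and transitions $\delta=(\ell,\mathrm{op},\ell')$. The operation is $\mathrm{inc}\ i$, $\mathrm{dec}\ i$ or $\mathrm{reset}\ i$. A decrement requires a positive counter, and a reset sets the counter to zero.

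We use Schnoebelen's theorem ([12]; see also [11]): *it is ACK-hard to decide whether such a machine, started in location $\ell_0$ with all counters zero, can reach a given location $\ell_f$.*

*Proof of Theorem 1(b).* Take a constant $\bot$ and one binary symbol $\delta$ for each transition. The states are the locations together with $c_1,\dots,c_d$, $\mathsf{key}$ and $\mathsf{any}$. The final state is $\ell_f$, and $C$ is $\mathsf{key}\not\approx\mathsf{key}$.

The rules for the constant are $\bot\to\ell_0$, $\bot\to\mathsf{any}$ and $\bot\to\mathsf{key}$. For $\delta=(\ell,\mathrm{op},\ell')$ we take the following rules, **each with the test $1\approx2$**:
$$\begin{array}{ll}
\delta(\mathsf{any},\mathsf{any})\to\mathsf{any},\quad \delta(\mathsf{any},\mathsf{any})\to\mathsf{key}&\text{always},\\
\delta(\ell,c_i)\to\ell'&\text{if }\mathrm{op}=\mathrm{dec}\ i,\\
\delta(\ell,\mathsf{any})\to\ell'&\text{if op is not a decrement},\\
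\delta(c_i,\mathsf{any})\to c_i&\text{if }\mathrm{op}\ne\mathrm{reset}\ i,\\
\delta(\mathsf{key},\mathsf{any})\to c_i&\text{if }\mathrm{op}=\mathrm{inc}\ i.
\end{array}$$

The tests force every term with a run to have the form $t_m$, where $t_0=\bot$ and $t_j=\delta_j(t_{j-1},t_{j-1})$. In a run with root state $\ell_f$, the locations occupy the leftmost branch. They check that $\delta_1\cdots\delta_m$ is a path from $\ell_0$ to $\ell_f$.

Each decrement $\delta_j$ of counter $i$ starts one branch of states $c_i$, in a copy of $t_{j-1}$. This branch must end with the last rule, at a copy of some $t_h$. The possible indices $h$ are exactly those such that $h<j$, $\delta_h$ increments $i$, and $i$ is not reset between $h$ and $j$. The branch places $\mathsf{key}$ on a copy of $t_{h-1}$, and there are no other occurrences of $\mathsf{key}$.

The terms $t_0,\dots,t_m$ are distinct. So the key constraint says exactly that the map $j\mapsto h$ is injective.

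For each counter, cut the sequence at the resets of that counter. An injective map as above exists if and only if every prefix of every piece contains at least as many increments as decrements of that counter. This is precisely the condition that $\delta_1\cdots\delta_m$ is executable. Hence the automaton is nonempty if and only if $\ell_f$ is reachable. The construction takes polynomial time. ∎

**Remark.** Theorem 2 also needs the hypothesis $E=\emptyset$. Remove the local tests above, and add unary symbols $\bar\delta$ with the flat equations $\bar\delta(x)\approx\delta(x,x)$. Two terms are then equivalent exactly when they coincide after every $\bar\delta$ is expanded. Under a new binary root, one global equality between two new states can require the binary term to be equivalent to a unary one. This forces the form $t_m$. So emptiness modulo flat theories is ACK-hard even without local tests.

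## 5. Key-free automata

We now prove Theorem 3. For the upper bound, guess a set of atoms whose truth makes $C$ true. We may thus assume that $C$ is a conjunction.

The passage to DAGs is in the spirit of [13]. The idea of keeping one main child and redirecting the others comes from Charatonik's small-model argument for DAG automata [5].

### 5.1 Certificates

A *certificate* consists of a finite set $V$ of proper classes, closed under children, and a label $\lambda(v)\subseteq Q$ for each $v\in V$ and each class $v$ of height 0. We require the following.

1. If $q\in\lambda(v)$, there are a rule $f(q_1,\dots,q_m)\xrightarrow{\theta}q$ and classes $v_1,\dots,v_m$ satisfying $\theta$, such that $v=f(v_1,\dots,v_m)$ and $q_h\in\lambda(v_h)$ for all $h$.
2. If $q\not\approx q'$ is in $C$, no label contains both $q$ and $q'$. If $q\approx q'$ is in $C$, then $q\in\lambda(v)$ and $q'\in\lambda(v')$ imply $v=v'$.
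3. Some label contains a final state.

An accepting run gives a certificate: label each class by the states of its positions. Condition 2 holds because there are no keys. Conversely, unfolding condition 1 from a final state gives an accepting run.

**Lemma 10.** *If there is a certificate, there is one with $|V|=O(a\,8^n)$.*

*Proof.* Take a certificate with $|V|$ minimum. We may assume that some $v_f\in V$ has a final state in its label, since otherwise $V=\emptyset$ suffices. Fix a linear order $<$ on $V$ in which children precede parents.

*Rewiring.* Suppose $v_f\in S\subseteq V$. Suppose that for each $v\in S$ we have an injective, label-preserving map
$$\rho_v:\mathrm{ch}(v)\to\{w\in S:w<v\},$$
and that the classes $v[\rho_v]$, for $v\in S$, are pairwise distinct. Define recursively $\mathrm{val}(v)=v[\mathrm{val}\circ\rho_v]$.

The map $\mathrm{val}$ is injective. Otherwise take the least $v$ with $\mathrm{val}(v)=\mathrm{val}(v')$ for some $v'<v$. Below $v$ the map is injective, and applying its inverse to the children gives $v[\rho_v]=v'[\rho_{v'}]$, a contradiction.

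So $\mathrm{val}(S)$, with the inherited labels, is a certificate. Condition 1 is preserved by Lemma 4 and injectivity, and conditions 2 and 3 are immediate. Its graph is isomorphic to the graph on $S$ with edges $v\to\rho_v(w)$.

*Step 1: all but one child of each vertex can be put in a small set.* Let $T=2^n$. The *rank* of a vertex is its place $1,2,\dots$ under $<$ among the vertices with the same label. The *main child* of a vertex is its largest child.

Initially select $v_f$ and all vertices of rank at most $a$. These are at most $R=aT+1$ vertices. Now go through the vertices $z$ in decreasing order. Let $P_z$ be the set of selected vertices with main child $z$. If $P_z\neq\emptyset$, select $z$ and define $\rho_v$ for $v\in P_z$ as follows.

Call $\rho:\mathrm{ch}(v)\to V$ *admissible* if it is injective and label-preserving, fixes $z$, and maps the other children below $z$. Let $A(v)$ be the set of classes $v[\rho]$ with $\rho$ admissible. Then $v\in A(v)$. Any two sets $A(v),A(v')$ are equal or disjoint, because $v[\rho]=v'[\rho']$ implies $v'=v[\rho'^{-1}\circ\rho]$.

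Group $P_z$ according to $A(v)$, and consider a group with $g$ members, one of which is $v$. Let $B$ be the set of vertices below $z$ whose label is that of a non-main child of $v$. Start with the subset $B'\subseteq B$ of vertices of rank at most $a$. Call a member of $A(v)$ *available* if its children lie in $B'\cup\{z\}$. At least one member is available: use the smallest vertices of each required label.

Add the remaining elements of $B$ to $B'$ in increasing order, selecting them, until at least $g$ members are available. Each addition makes a new member available, obtained by replacing one non-main child with the added vertex. If $B$ is exhausted, all of $A(v)$ is available, and $|A(v)|\ge g$. So at most $g-1$ vertices are added, and their ranks are below $a+g$.

Assign distinct available classes to the $g$ members of the group, and let the maps $\rho_v$ be admissible maps realizing them.

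Call a selected vertex *open* until its map is defined. Processing $z$ closes $|P_z|$ vertices and selects at most $|P_z|$ new ones. Hence at most $R$ vertices are ever open, and always $g\le R$.

Processing $z$ selects only vertices $\le z$, so every selected vertex with children receives a map. Childless vertices receive the empty map. The classes $v[\rho_v]$ are distinct within each $P_z$ by construction, and for different $z$ they have different largest children. So we may rewire, with $S$ the set of selected vertices. The result is again a minimum certificate.

Let $H$ consist of $v_f$ and the selected vertices of rank at most $a+R$. Then $|H|\le T(a+R)+1$. In the new certificate, each vertex has at most one child outside $H$, and each vertex outside $H$ has a parent.

*Step 2: the remaining paths are short.* Work in the new certificate. The edges into vertices outside $H$ form an acyclic graph of out-degree at most one, with all sources in $H$. So at most $|H|$ vertices outside $H$ have two or more parents. Call these vertices and the elements of $H$ heads. As in Lemma 8, the graph splits into at most $2|H|$ paths, each consisting of a head followed by vertices with a unique parent.

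Suppose two non-heads $w,w'$ of one path have the same label, with $w'$ below $w$. Redirect the parent of $w$ to $w'$, and delete the part of the path from $w$ down to, but excluding, $w'$. No other remaining vertex has $w'$ as a child, so this is a valid rewiring. It contradicts minimality.

Each path therefore has at most $T+1$ vertices, and $|V|\le2|H|(T+1)=O(aT^3)$. ∎

### 5.2 Membership in NEXPTIME

The classes of height 0 are determined by the equations between constants. Guess a list of $O(a\,8^n)$ vertices, together with all labels. Describe each vertex by an expression $f(y_1,\dots,y_m)$ whose arguments are earlier vertices or classes of height 0.

Process the list in order, having checked that the earlier vertices denote distinct classes. By the proof of Lemma 4, the expressions denoting the current class are exactly those reachable from the given one by applying equations at the root, with variables ranging over classes. They all have the same proper arguments, so there are at most $|\Sigma|(a+|\Sigma|)^a$ of them, and they can be listed in exponential time.

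From this list we check that the current class differs from all earlier ones and that condition 1 holds. Conditions 2 and 3 are then checked directly.

### 5.3 NEXPTIME-hardness for TAGED

The following problem is NEXPTIME-hard, by [4, Theorem 6.1.2]. We are given a finite set $D$ of tiles, relations $D_H,D_V\subseteq D^2$, a number $m$ in unary, and tiles $d_0,\dots,d_{l-1}$ with $l\le m$. We ask for a map $\tau:(\mathbb Z/2^m\mathbb Z)^2\to D$ that respects $D_H$ horizontally and $D_V$ vertically, with $\tau(j,0)=d_j$ for $j<l$.

Let the *address* $\langle x,y\rangle$ be the unary term spelling the $2m$ bits of $x$ and $y$, each least significant bit first. Take the complete binary tree of depth $2m$, and replace the leaf reached by the bits of $(x,y)$ with
$$c\bigl(\langle x,y\rangle,\langle x+1,y\rangle,\langle x,y+1\rangle\bigr).$$
Call the resulting term $G$.

The language $\{G\}$ is the intersection of $6m+1$ ordinary tree automata of polynomial size. One checks the shape. Each of the others checks one fixed bit of one fixed argument at every occurrence of $c$. Read top-down, it computes that bit from the directions taken, storing only the depth, a carry and one bit.

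One more automaton runs on $G$ and puts states $q_d,q_{d'},q_{d''}$ on the three arguments of each $c$, for any choice with $(d,d')\in D_H$ and $(d,d'')\in D_V$. The states $q_d$ occur nowhere else. For $j<l$, also take an automaton accepting only $\langle j,0\rangle$, with final state $p_j$.

Make all these automata disjoint, each with a single final state that occurs only at the root of its runs. Combine them under one new root symbol. The global constraint is the conjunction of:

* equalities between the final states of the first $6m+2$ automata;
* $q_d\not\approx q_{d'}$ for $d\ne d'$;
* $p_j\not\approx q_d$ for $d\ne d_j$.

This is a TAGED of polynomial size. The equalities force its first $6m+2$ arguments to be $G$. The disequalities say that all occurrences of an address receive the same tile, and that the initial condition holds. So the automaton is nonempty exactly when a tiling exists. This completes the proof of Theorem 3. ∎

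## 6. Concluding remarks

Theorem 1 answers the complexity question of [1], and its upper bound gives a proof of decidability without Higman's lemma. By the polynomial translation in [1, Section 6], Theorem 2 also makes emptiness primitive recursive for hedge automata with global and counting constraints. The exact complexity of the plain subclass remains open: we have shown that its nonemptiness problem is NEXPTIME-hard and primitive recursive.
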